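\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\Box$\vspace{1em}}
\DeclareMathOperator{\constr}{constr}
\DeclareMathOperator{\Constr}{CONSTR}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\op}{op}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Optimal generators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest families of sets from which each subset of an $n$-element set can be assembled using at most $k$ members. Frein, L\'ev\^eque and Seb\H{o} found their size for $n\le 3k$, and described the optimal families when the assembled members have to be disjoint. We give a short proof of their theorem, including its bounds on the maximum degree and on the number of large members. The main step reads off the signs of a solution of a homogeneous linear system. Disjointness is not needed, even for uniqueness.
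\end{abstract}

\section{Introduction}

Let $n,k$ be positive integers and let $\G$ be a family of non-empty subsets of $[n]=\{1,\ldots,n\}$, or of any other $n$-element set. A {\em cover} of $X\subseteq[n]$ is a collection of members of $\G$ whose union is exactly $X$. We call $\G$ an {\em $(n,k)$-base} if each $X\subseteq[n]$ has a cover with at most $k$ members, and an {\em $(n,k)$-generator} if these members can always be chosen pairwise disjoint. The least sizes of a base and of a generator are $\op(n,k)$ and $\opt(n,k)$, and the bases and generators attaining them are {\em optimal}. Every base contains the $n$ singletons.

The problem for $k=2$ goes back to Erd\H{o}s, see F\"uredi and Katona \cite{FK}. Frein, L\'ev\^eque and Seb\H{o} \cite{FLS} met the general problem in production management. They conjectured that it is best to split $[n]$ evenly into $k$ classes and take all non-empty subsets of the classes, and their main theorem confirms this for $n\le3k$. Later work concerns fixed $k$ and large $n$. Ellis \cite{E} obtained the asymptotic value of $\opt(n,k)$ when $k$ divides $n$. Ellis and Sudakov \cite{ES} proved the conjecture for generators when $n$ is large enough and either $k=2$ or $k$ divides $n$. We know of no proof for $n\le 3k$ besides those in \cite{FLS}.

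The work lies in the range $2k<n\le 3k$. As in \cite{FLS}, we delete an element of degree at least four and use induction. This requires two facts, and it is their proofs that we replace.

\begin{itemize}
\item[--] {\em Such an element exists.} In \cite[Theorem 4]{FLS} the family is represented by a multigraph with as few components as possible, whose cycles and paths are then analysed. Here it suffices that a homogeneous system with fewer equations than unknowns has a non-zero solution. The idea of splitting the ground set by the signs of this solution comes from Seymour's proof \cite{S} that a minimal non-$2$-colourable hypergraph has at least as many edges as vertices.

\item[--] {\em In an optimal family it can only be put back in the expected way.} In \cite{FLS} this is derived from Theorem 1 of that paper, an estimate on traces and transversal numbers that depends on disjointness. We look directly at the three non-singleton members containing the element. This works for all bases.
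\end{itemize}

Section~\ref{sec:cons} recalls the construction and the inequalities to be proved. Section~\ref{sec:ind} establishes the two facts, and Section~\ref{sec:main} deduces the theorem. The Appendix, which is not needed for this, treats the two further pairs $(7,2)$ and $(8,2)$ settled in \cite{FLS}. No result of the cited papers is assumed.

\section{Construction}\label{sec:cons}

Put $p:=\lceil n/k\rceil$. Split $[n]$ into $k$ {\em classes} of size $p$ or $p-1$, and let $\Constr(n,k)$ consist of the non-empty subsets of the classes. This is a generator, since any set can be cut along the classes. We regard it up to isomorphism and denote its size by $\constr(n,k)$. Thus
$$\op(n,k)\le\opt(n,k)\le\constr(n,k).$$

For a family $\G$ and an element $z$ write
$$\G(z):=\{g\in\G: z\in g\},\qquad \G-z:=\G\setminus\G(z),\qquad \G^i:=\{g\in\G:|g|\ge i\}.$$
The {\em degree} of $z$ is $|\G(z)|$. If $\G$ is an $(n,k)$-base, then $\G-z$ is an $(n-1,k)$-base, and likewise for generators.

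With $\constr^i(n,k):=|\Constr(n,k)^i|$ we have $\constr^2(n,k)=\constr(n,k)-n$ and $\constr^p(n,k)=n-(p-1)k$. Moreover,
$$\constr(n,k)=\begin{cases} n&\text{if } n\le k,\\ 2n-k&\text{if } k\le n\le 2k,\\ 4n-5k&\text{if } 2k\le n\le 3k.\end{cases}$$

Conjectures 1--4 of \cite{FLS} can be stated together.

\begin{conjecture}\label{conj}
Every $(n,k)$-generator $\G$ satisfies
\begin{align}
|\G^i|&\ge\constr^i(n,k)&&\text{for } i=1,\ldots,p,\label{levels}\\
|\G(z)|&\ge 2^{p-1}&&\text{for some } z\in[n].\label{degree}
\end{align}
If $p\ne2$, the only optimal generator is $\Constr(n,k)$.
\end{conjecture}

The case $i=1$ of (\ref{levels}) says that the construction is optimal.

\section{Induction}\label{sec:ind}

We begin with a pigeonhole bound from \cite[Propositions 3 and 4]{FLS}.

\begin{proposition}\label{prop}
Every $(n,k)$-base $\G$ satisfies $|\G^i|\ge n-(i-1)k$ for $i\ge 1$. Equality forces the members of $\G^i$ to be pairwise disjoint.
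\end{proposition}

\begin{proof}
Delete one element from each member of $\G^i$. What remains is covered by at most $k$ sets of size at most $i-1$, so at least $n-(i-1)k$ elements were deleted. If two members intersect, one element can serve for both.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:degree}
If $n>2k$, every $(n,k)$-base has an element of degree at least $4$.
\end{lemma}

\begin{proof}
Take a counterexample $\G$ with $n$ smallest, over all $k$. Each element lies in at most two members of $\G^2$. Since $[n]$ is covered by at most $k$ members, some member has size at least $3$. Hence
$$2|\G^2|<\sum_{g\in\G^2}|g|\le 2n.$$
So there are fewer than $n$ equations in the system
$$\sum_{v\in g}x_v=0\qquad(g\in\G^2),$$
and it has a solution $x\in\mathbb R^n\setminus\{0\}$. Let $P$, $N$, $Z$ be the sets where $x$ is positive, negative and zero. Changing the sign of $x$ if necessary, assume $|P|\ge|N|$. Then $P\ne\emptyset$.

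A member of $\G^2$ that meets $P$ also meets $N$. Therefore, for $X\subseteq Z$, any cover of $X\cup P$ consists of the $|P|$ singletons of $P$ and a cover of $X$. So the members contained in $Z$ form a $(|Z|,k-|P|)$-base. As
$$n>|Z|\ge n-2|P|>2(k-|P|),$$
this is a smaller counterexample.
\end{proof}

The second lemma is needed only for uniqueness.

\begin{lemma}\label{lem:extend}
Let $2k<n\le3k$ and let $\G$ be an $(n,k)$-base. If $|\G(z)|=4$ and $\G-z=\Constr(n-1,k)$, then $\G=\Constr(n,k)$.
\end{lemma}

\begin{proof}
The classes of $\G-z$ have size $2$ or $3$. Write the non-singleton members containing $z$ as $A\cup\{z\}$, $B\cup\{z\}$, $C\cup\{z\}$, where $A,B,C$ avoid $z$. By Proposition~\ref{prop}, $|\G^3|\ge n-2k>|(\G-z)^3|$, so we may assume $|C|\ge2$. Observe:
\begin{equation}\tag{$*$}
\text{every $S\subseteq[n]\setminus\{z\}$ that meets $A$, $B$ and $C$ contains a class.}
\end{equation}
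Otherwise a cover of $[n]\setminus S$ would need $\{z\}$ and one member for each of the $k$ classes.

\medskip\noindent{\bf Claim}: $\{a,b\}$ is a class for all $a\in A$ and $b\in B$.

\medskip
Suppose it fails for $a,b$. By $(*)$, each $c\in C$ lies outside $\{a,b\}$ and forms a class with one or both of $a,b$. Classes are disjoint and $|C|\ge 2$, so $C=\{a',b'\}$, where $\{a,a'\}$ and $\{b,b'\}$ are two different classes.

Applying $(*)$ to $\{v,b,a'\}$ for $v\in A$ gives $A\subseteq\{a,b'\}$, and symmetrically $B\subseteq\{b,a'\}$. By $(*)$ again, $\{a',b'\}$ misses $A$ or $B$, so we may assume $A=\{a\}$. Now a member containing $a$ lies in $\{a,a'\}$ or $\{a,z\}$, and the only member containing both $b$ and $b'$ is $\{b,b'\}$. So a cover of $[n]$ needs three members for the elements $z,a,a',b,b'$, and $k-2$ more for the other classes. This contradiction proves the claim.

\medskip
Since classes are disjoint, the claim gives $A=\{a\}$ and $B=\{b\}$ for some class $\{a,b\}$. If $C$ had an element $c\notin\{a,b\}$, a cover of $[n]\setminus\{c\}$ would need two members for $z,a,b$, and $k-1$ more for the other classes. So $C=\{a,b\}$, and $\G$ is the construction in which $z$ has joined the class $\{a,b\}$.
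\end{proof}

For generators, the setting of the uniqueness proof in \cite{FLS}, the second paragraph of the proof of the claim can be skipped. In a partition of $[n]$ into at most $k$ members, the one containing $z$ includes a whole class. Taking it as $C\cup\{z\}$ rules out $C=\{a',b'\}$ at once.

\section{Case $p\le3$}\label{sec:main}

We now obtain Conjecture~\ref{conj} for $n\le3k$, for all bases. The two statements below contain Theorems 2, 3 and 4 of \cite{FLS}. The first is elementary, as it is there, and starts the induction for the second.

\begin{theorem}\label{th:two}
Let $n\le2k$. Every $(n,k)$-base satisfies (\ref{levels}) and (\ref{degree}), so $\op(n,k)=\opt(n,k)=\constr(n,k)$. The optimal bases, and the optimal generators, are exactly the families formed by the singletons and $\max\{n-k,0\}$ pairwise disjoint sets of size at least $2$.
\end{theorem}

\begin{proof}
For $n\le k$ the singletons are necessary and sufficient. For $n>k$, Proposition~\ref{prop} gives $|\G^2|\ge n-k>0$. This implies (\ref{levels}) and (\ref{degree}), and the equality case shows that optimal families have the stated form.

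Conversely, take such a family and $X\subseteq[n]$. For each of the $n-k$ sets $g\in\G^2$, the set $X\cap g$ is either $g$ or a union of fewer than $|g|$ singletons, so it splits into at most $|g|-1$ members. Using singletons for the rest, we split $X$ into at most $n-(n-k)=k$ members.
\end{proof}

\begin{theorem}\label{th:three}
Let $2k<n\le3k$. Every $(n,k)$-base satisfies (\ref{levels}) and (\ref{degree}), so $\op(n,k)=\opt(n,k)=\constr(n,k)$. The only optimal base, and hence the only optimal generator, is $\Constr(n,k)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:degree} gives (\ref{degree}). We show by induction on $n$, for $2k\le n\le 3k$, that every $(n,k)$-base $\G$ has at least $4n-5k$ members, with equality only for the construction. For $n=2k$ this is Theorem~\ref{th:two}, since $k$ disjoint sets of size at least $2$ must then be pairs partitioning $[n]$. For $n>2k$ take $z$ of degree at least $4$. Then
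$$|\G|=|\G(z)|+|\G-z|\ge4+4(n-1)-5k=4n-5k.$$
Equality requires $|\G(z)|=4$ and $\G-z=\Constr(n-1,k)$, and then $\G=\Constr(n,k)$ by Lemma~\ref{lem:extend}.

This proves uniqueness and (\ref{levels}) for $i=1$. Subtracting the $n$ singletons gives $i=2$, and Proposition~\ref{prop} gives $i=3$.
\end{proof}

\noindent{\bf Conclusion}: For $2k<n\le3k$, optimality comes from comparing the number of non-singleton members with the number of elements, and uniqueness comes from the transversals of three sets. We make no claim on Conjecture~\ref{conj} for $p\ge4$ beyond the two statements for $n=7$ and $n=8$ below.

\section*{APPENDIX: $k=2$, seven and eight elements}

For completeness we also prove Theorem 8 and Corollary 2 of \cite{FLS}. Here we keep the plan of that paper, which combines averaging with a study of traces, and shorten its steps. Disjointness is now used.

Given $z$ and a class $V$, the {\em traces} on $V$ are the sets $g\cap V$ with $g\in\G(z)$. The other subsets of $V$ are {\em missing}. The first lemma is the part of \cite[Theorem 1]{FLS} that we need.

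\begin{lemma}\label{lem:plusone}
Let $n\ge6$ and let $\G$ be an $(n,2)$-generator with $|\G|\le\constr(n,2)+1$. If $\G-z=\Constr(n-1,2)$, then $\G$ contains $\Constr(n,2)$.
\end{lemma}

\begin{proof}
As $\constr(n,2)-\constr(n-1,2)=2^{p-1}$, we have $|\G(z)|\le2^{p-1}+1$. Let $V_1,V_2$ be the classes. If $\alpha\subseteq V_1$ and $\beta\subseteq V_2$ were missing, then removing from $\{z\}\cup\alpha\cup\beta$ a member of $\G(z)$ contained in it would leave a set meeting both classes, and such a set is not a member. So we may assume that all subsets of $V_1$ are traces. The degree bound then gives $|V_1|=p-1$, and so $|V_2|\ge3$.

Suppose $U\cup\{z\}\notin\G$ for some $U\subseteq V_1$, and take $U$ minimal. Let $\mathcal E$ consist of the members of $\G(z)$ that meet $V_2$ and whose trace on $V_1$ lies in $U$. By minimality, each subset of $V_1$ other than $U$ is the trace of a member outside $\mathcal E$, so $|\mathcal E|\le2$. Deleting from $V_2$ one element of each member of $\mathcal E$ leaves a set $W\ne\emptyset$. A member of $\G(z)$ inside $\{z\}\cup U\cup W$ is a proper subset of $U\cup\{z\}$, so removing it again leaves a set meeting both classes, a contradiction.
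\end{proof}

\begin{lemma}\label{lem:six}
Every $(7,2)$-generator $\G$ satisfies $|\G^3|\ge6$.
\end{lemma}

\begin{proof}
Suppose $|\G^3|\le5$. Split $[7]$ into at most two members and let $A$ be the largest, so $|A|\ge4$. By Proposition~\ref{prop}, each element $v$ is avoided by at least two members of $\G^3$. Call $v$ {\em tight} if there are exactly two; they are then triples partitioning $[7]\setminus\{v\}$. Since $\sum_v|\G^3-v|\le3+4\cdot4=19$, there are two tight elements $x,z$. Write the triples avoiding $z$ as $T$ and $\{x,q,q'\}$. Those avoiding $x$ are then $T$ and $\{z,q,q'\}$. The remaining members of $\G^3$ are $A$ and at most one other set $B$, and they contain $x$ and $z$.

If $q$ were tight, then $B=\{x,z,q'\}$, and only $T$ and $A$ could avoid $q'$, which is impossible as $A$ is not a triple. So $q$, and likewise $q'$, is not tight. Hence $B$ exists, and $A,B$ both avoid $q,q'$. The member $[7]\setminus A$ contains $q,q'$ and avoids $x,z$, so it is not in $\G^3$. Thus it equals $\{q,q'\}$, and $T\subseteq A$. Now $q$ and an element of $B\cap T$ together meet every member of $\G^3$, so the other five elements cannot be covered by two members.
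\end{proof}

Counting the elements outside each member, and using $\sum_{g\in\G}|g|=\sum_{i\ge1}|\G^i|$ and $|\G^2|=|\G|-n$, we get for every generator
\begin{equation}\label{avg}
\sum_{z\in[n]}|\G-z|=(n-2)|\G|+n-\sum_{i\ge3}|\G^i|.
\end{equation}
The values of $\constr(n,2)$ for $n=5,6,7,8$ are $10,14,22,30$.

\begin{theorem}\label{th:seven}
Every $(7,2)$-generator satisfies (\ref{levels}), and the only optimal one is $\Constr(7,2)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:six} and Proposition~\ref{prop} give $|\G^3|\ge6$ and $|\G^4|\ge1$, which is (\ref{levels}) for $i=3,4$. It remains to show that $|\G|\le22$ implies $\G=\Constr(7,2)$.

The sum (\ref{avg}) is then at most $110$, so $|\G-z|\le15$ for some $z$. If $|\G-z|\le14$, Theorem~\ref{th:three} and Lemma~\ref{lem:plusone} finish the proof. Suppose $|\G-z|=15$, so that $|\G(z)|\le7$. Since $|(\G-z)^3|\ge2$, the sum (\ref{avg}) for $\G-z$ is at most $64$, and $|\G-z-y|\le10$ for some $y$. By Theorem~\ref{th:three} and Lemma~\ref{lem:plusone}, $\G-z$ consists of $\Constr(6,2)$, with classes $V_1,V_2$, and one set $h$ meeting both classes.

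Let $m_i\ge1$ be the number of missing subsets of $V_i$. For missing $\alpha\subseteq V_1$ and $\beta\subseteq V_2$, a partition of $\{z\}\cup\alpha\cup\beta$ into at most two members must use $h$. So $h\subseteq\alpha\cup\beta$ and $(\{z\}\cup\alpha\cup\beta)\setminus h\in\G$. Thus, of the $8-m_1$ traces on $V_1$, the $m_1$ distinct traces $\alpha\setminus h$ each occur at least $m_2$ times, and
$$7\ge|\G(z)|\ge 8-m_1+m_1(m_2-1).$$
Hence $m_2=1$, and symmetrically $m_1=1$. So $\G(z)$ has seven members, with distinct traces on each class.

Take $c\in h\cap V_1$. At most four members of $\G(z)$ avoid $c$, so $|\G-c|\le10+4$. By Theorem~\ref{th:three}, $\G-c=\Constr(6,2)$, and its member $V_2$ is one of the classes. But then four members of $\G(z)$ have empty trace on $V_2$, a contradiction.
\end{proof}

\begin{corollary}
Every $(8,2)$-generator satisfies (\ref{levels}) and (\ref{degree}), and the only optimal one is $\Constr(8,2)$.
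\end{corollary}

\begin{proof}
Proposition~\ref{prop} gives $|\G^4|\ge2$. Lemma~\ref{lem:six} gives $5|\G^3|\ge\sum_z|\G^3-z|\ge48$, so $|\G^3|\ge10$. If $|\G|\le30$, the sum (\ref{avg}) is at most $176=8\cdot22$. Then some $\G-z$ is $\Constr(7,2)$ by Theorem~\ref{th:seven}, and $\G=\Constr(8,2)$ by Lemma~\ref{lem:plusone}. This proves uniqueness and (\ref{levels}). Finally, the degrees add up to at least $30+22+10+2=64$, so one of them is at least $8$.
\end{proof}

\end{document}
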